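\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sparse Polynomial Systems with many Rolle Points:\\
a Barrier for the Khovanskii--Rolle Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best published upper bounds on the number of positive solutions of $d$
polynomial equations in $d$ variables with $d+k+1$ monomials have order
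$2^{\binom k2}d^k$. They replace the solutions by the common zeros of $k$
iterated Jacobians, and then count these zeros. The factor $2^{\binom k2}$ is
expected to be far too large. We show that no sharper count of these zeros can
lower its exponent by more than a logarithmic factor. For large $k$ and all
$d\geq 10k^5$, we construct a system of trinomials whose iterated Jacobians have
at least $2^{ck^2/\log k}d^k$ non-degenerate real common zeros in the positive
chamber, for every choice of the basis of relations which defines them. Here
$c>0$ is an absolute constant, and the property survives small perturbations of
the system. The proof shows that $O(\log k)$ applications of Rolle's theorem can
carry out $\Omega(k)$ independent squarings.
\end{abstract}

\section{Introduction}

The number of positive solutions of a real polynomial system can be bounded in
terms of its number of monomials, whatever its degree. In one variable this is
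Descartes' rule, and in general it is a theorem of Khovanskii \cite{Khov}. Finding
the true size of the bound is a central problem of fewnomial theory. As in the
paper of Bihan and Spaenlehauer \cite{BSp}, let $\Xi_{d,k}$ be the largest number of
non-degenerate positive solutions of a system of $d$ equations in $d$ variables
with at most $d+k+1$ monomials. It is known that
\[
\binom{d+k}{k}\ \leq\ \Xi_{d,k}\ \leq\ \frac{e^2+3}{4}\,2^{\binom k2}d^k .
\]
The lower bound is due to Bihan \cite{B2} and to Wang and Wang \cite{WW}. The upper
bound is due to Bihan and Sottile \cite{BS}, who expected the factor
$2^{\binom k2}$ to be much too large.

Their proof has two steps. First, Gale duality and $k$ applications of the
Khovanskii--Rolle theorem give, for a generic system,
\begin{equation}\label{eq:KR}
\#\{\text{positive solutions}\}\ \leq\
\#\{Y\in\Delta : J_1(Y)=\dots=J_k(Y)=0\}\ +\ \text{boundary terms}.
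\end{equation}
Here $\Delta\subset\R^k$ is an open polyhedron, $J_1,\dots,J_k$ are iterated
Jacobians, and the boundary terms count non-compact components of certain curves.
Second, the degrees of the Jacobians double at each stage, and B\'ezout's theorem
bounds the first term by $2^{\binom k2}d^k$.

The second step looks wasteful. It counts non-real zeros, real zeros outside
$\Delta$, and excess intersections. It also ignores the freedom to choose the
basis of relations among the exponents, on which the Jacobians depend. One may
therefore hope to reach a bound such as $2^{O(k\log k)}d^k$ by counting more
carefully. We prove that this is impossible.

\smallskip

{\bf Main results.} We call the non-degenerate common zeros of $J_1,\dots,J_k$
\emph{Rolle points}. For $k$ large and any $d\geq 10k^5$, we construct a system of
$d$ trinomials, with $d+k+1$ monomials in total, which has at least
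\[
2^{\,k^2/(4000\log_2k)}\;d^k
\]
Rolle points in $\Delta$ for \emph{every} basis of relations
(Theorem~\ref{thm:main}). The same holds for all nearby systems. Thus the B\'ezout
estimate has the right power of $d$, and its exponent $\binom k2$ is right up to a
factor $O(\log k)$. In particular, no estimate of the right-hand side of
\eqref{eq:KR} can prove $\Xi_{d,k}\leq 2^{O(k^{2-\varepsilon})}d^k$ for any
$\varepsilon>0$. If the basis is prescribed, then $2^{\Omega(k^2/\log k)}$ Rolle
points already occur for $d=20k$ (Theorem~\ref{thm:linear}). We have not tried to
optimize the constants.

These results fall short of determining $\Xi_{d,k}$, and they improve neither of
the two bounds on it quoted above. They show that a power saving in the exponent,
if true, requires a replacement for inequality \eqref{eq:KR} itself.

The construction views the passage from one Jacobian to the next as a step of a
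computation. We store $m=2^s$ numbers as the coefficients of a multilinear
polynomial in $s$ variables. The square of this polynomial has the squares of all
$m$ numbers among its coefficients, and $3s$ Rolle steps discard the other
coefficients. With $m$ proportional to $k$, there is room for about $k/\log k$
such rounds. They evaluate a Chebyshev polynomial of degree $2^{\Omega(k/\log k)}$
at $m-1$ independent variables. Every choice of a critical point for each variable
then gives a Rolle point.

\medskip

{\bf Related works.} Systems with many positive solutions were built from products
of circuits in \cite{BRS}, and by Viro's method in \cite{BSp,BSS,B2}. Two recent
papers refine the count of the zeros of the Jacobians. Bihan \cite{B1} subtracts
from the B\'ezout number zeros which are forced to lie outside $\Delta$, and his
bounds can be optimized over the basis of relations. Wang and Wang \cite{WW}
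remove an excess intersection along the corank two locus, and obtain
$\Xi_{d,k}\leq\frac32\,2^{\binom k2}d^k$ for $d\geq2$. Our points are real
transverse intersections inside $\Delta$, so refinements of either kind cannot
discard them. They are also starting points of the continuation algorithm of Bates
and Sottile \cite{BaS}. For Pfaffian functions, the sharpness of Khovanskii's bound
in its various parameters is discussed in \cite{Bic}.

Several of our ingredients are classical: the iteration of $u\mapsto u^2-2$, the
encoding of a straight-line program by Lagrange multipliers, and the storage of
many numbers in one polynomial, as in Kronecker substitution.
Proposition~\ref{prop:transfer} is a computation with the swallowtail singularity,
see \cite{Mor}. Davenport and Heintz \cite{DH} used nested elimination to produce
large degrees, by means of alternating quantifiers; here only critical loci are
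available. The separation of scales in Section~\ref{sec:few} is in the spirit of
Viro's method as used in \cite{BSp}.

\medskip

{\bf Organization of the paper.} Section~\ref{sec:rolle} recalls the iterated
Jacobians and describes Rolle points geometrically. Section~\ref{sec:rules} gives
three rules for eliminating variables. In Section~\ref{sec:cubic} we use them to
build a polynomial map of degree four with many Rolle points. In
Section~\ref{sec:few} we transfer this map to fewnomial systems.

\section{Iterated Jacobians and Rolle points}\label{sec:rolle}

We first recall the setting of \cite[Sections 2 and 3]{BS}. Let
$\mathbf a_1,\dots,\mathbf a_{d+k}$ span $\R^d$. After Gaussian elimination, a
generic system with support $\{0,\mathbf a_1,\dots,\mathbf a_{d+k}\}$ reads
\begin{equation}\label{eq:system}
X^{\mathbf a_i}=p_i(X^{\mathbf a_{d+1}},\dots,X^{\mathbf a_{d+k}}),
\qquad i=1,\dots,d,
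\end{equation}
where the $p_i$ are affine functions of $Y=(Y_1,\dots,Y_k)$. Put $p_{d+j}=Y_j$ and
$\Delta=\{Y: p_i(Y)>0\text{ for all }i\}$. Let $B=(b_{ij})$ be a $(d+k)\times k$
matrix whose columns are a basis of the linear relations among the $\mathbf a_i$.
The positive solutions of \eqref{eq:system} correspond to the zeros of the
\emph{Gale map}
\[
\psi:\Delta\to\R^k,\qquad \psi_j=\sum_{i=1}^{d+k}b_{ij}\log p_i .
\]
The Gale maps of the other bases are the maps $A\psi$ with $A\in\GL_k(\R)$.

Conversely, let $d\geq2$, let affine functions $p_1,\dots,p_d$ be given, and let
$B$ be any rational matrix with non-zero maximal minors. Its columns are a basis
of the relations among some vectors $\mathbf a_i\in\Z^d$, any $d$ of which are
linearly independent. In particular these vectors are distinct and non-zero. So
such data always come from a system \eqref{eq:system} with integer exponents.

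For a smooth map $\psi$ from an open subset of $\R^k$ to $\R^k$, the \emph{iterated
Jacobians} are the determinants
\[
J_j=\Jac(J_1,\dots,J_{j-1},\psi_j,\dots,\psi_k),\qquad j=1,\dots,k .
\]
Up to signs and a reversal of the numbering, these are the functions $\Gamma_j$ of
\cite{BS}. Their non-degenerate common zeros can be described without coordinates.
Throughout, a \emph{unit} is a smooth function which does not vanish at the point
under consideration.

\begin{definition}\label{def:rolle}
Let $W$ be a manifold of dimension $r$ and let $\psi:W\to\R^r$ be smooth. If
$r=0$, every point of $W$ is a \emph{Rolle point} of $\psi$. If $r\geq1$ and
$p\in W$, write $d\psi_1\wedge\dots\wedge d\psi_r=g\,\omega$, where $\omega$ is a
volume form near $p$. Then $p$ is a \emph{Rolle point} of $\psi$ if $g(p)=0$,
$dg(p)\neq0$, and $p$ is a Rolle point of the restriction of
$(\psi_2,\dots,\psi_r)$ to the germ of the hypersurface $\{g=0\}$ at $p$.
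\end{definition}

\begin{proposition}\label{prop:rolle}
For a smooth map $\psi$ from an open subset of $\R^k$ to $\R^k$, the Rolle points
are the non-degenerate common zeros of $J_1,\dots,J_k$.
\end{proposition}

\begin{proof}
Suppose that $J_1,\dots,J_{j-1}$ vanish at $p$ with independent differentials, and
let $W$ be their zero set near $p$. Write
$d\psi_j\wedge\dots\wedge d\psi_k=g\,\omega$ on $W$. Taking $J_1,\dots,J_{j-1}$ as
the first local coordinates, we see that $J_j|_W$ is a unit times $g$. Hence
$g(p)=0$ and $dg(p)\neq0$ if and only if $J_1,\dots,J_j$ vanish at $p$ with
independent differentials. In that case their zero set is $\{g=0\}$. The statement
follows by induction on $j$.
\end{proof}

The same proof applies if each Jacobian is multiplied by a unit before the next one
is computed. So it does not matter whether denominators are cleared along the way,
as they are in \cite{B1}.

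For a smooth map $\chi$ defined near a closed ball $K\subset\R^k$, let $\|\chi\|$
be the maximum on $K$ of the absolute values of the partial derivatives of orders
$1,\dots,k+1$ of its components. This seminorm ignores additive constants.

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item Rolle points are preserved by changes of coordinates in the source.
\item If $U$ is invertible and upper triangular, then $\psi$ and $U\psi$ have the
same Rolle points.
\item If $\psi$ has $N$ Rolle points in the interior of $K$, then there is
$\varepsilon_0>0$ such that every $\chi$ with $\|\chi-\psi\|<\varepsilon_0$ has at
least $N$ Rolle points in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is clear from Definition~\ref{def:rolle}. For the second, $U$
multiplies each form $d\psi_j\wedge\dots\wedge d\psi_k$ by a non-zero constant. For
the third, the $J_j$ and their first derivatives are polynomials in the derivatives
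of $\psi$ of orders $1,\dots,k+1$, and non-degenerate zeros persist under
$C^1$-small perturbations.
\end{proof}

\section{Three elimination rules}\label{sec:rules}

We now work with a single function of an \emph{ordered} list of variables. We take
the silhouette of its zero set along the first coordinate, then the silhouette of
that silhouette along the first two coordinates, and so on down to a point.

\begin{definition}
Let $f(y,v_1,\dots,v_r)$ be smooth near $p$. We say that $p$ is an \emph{apex} of
$f$ if $f(p)=0$, $df(p)\neq0$, and $p$ is a Rolle point of the map
$(v_1,\dots,v_r):\{f=0\}\to\R^r$.
\end{definition}

Multiplying $f$ by a unit does not affect this property. For $r=0$, an apex is a
simple zero. For $r\geq1$, the identity
$df\wedge dv_1\wedge\dots\wedge dv_r=f_y\,dy\wedge dv_1\wedge\dots\wedge dv_r$
shows that we can take $g=f_y$ in Definition~\ref{def:rolle}. Thus $p$ is an apex if
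and only if
\begin{equation}\label{eq:apex}
\begin{gathered}
\text{$f$ and $f_y$ vanish at $p$ with independent differentials, and}\\
\text{$p$ is a Rolle point of $(v_2,\dots,v_r)$ on $\{f=f_y=0\}$.}
\end{gathered}
\end{equation}

The first rule eliminates variables by taking a critical value.

\begin{lemma}\label{lem:crit}
Let $f(y_1,\dots,y_n,v)$ be smooth near $(y^*,v^*)$. Assume that $y^*$ is a critical
point of $f(\,\cdot\,,v^*)$ at which all leading principal minors of the Hessian are
non-zero. Let $y(v)$ be the nearby critical point of $f(\,\cdot\,,v)$, and put
$f^*(v)=f(y(v),v)$. If $v^*$ is an apex of $f^*$, then $(y^*,v^*)$ is an apex of $f$.
\end{lemma}

\begin{proof}
Let $n=1$. At the given point, $df=df^*$ is non-zero and has no $dy$ component,
whereas $df_y$ has one. The projection to $v$ identifies $\{f=f_y=0\}$ with
$\{f^*=0\}$. So \eqref{eq:apex} holds. For $n>1$, eliminate $y_1$ first. The new
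Hessian is a Schur complement, whose leading principal minors are again non-zero,
and we conclude by induction.
\end{proof}

The second rule spends one variable in order to differentiate.

\begin{lemma}\label{lem:diff}
Let $f(y,w,v)=Q(y,v)-w$. If $(y^*,v^*)$ is an apex of $Q_y(y,v)$, then
$(y^*,Q(y^*,v^*),v^*)$ is an apex of $f$.
\end{lemma}

\begin{proof}
We have $f_y=Q_y$. Its differential is non-zero and has no $dw$ component, whereas
$df$ has one. Forgetting $w$ identifies $\{f=f_y=0\}$ with $\{Q_y=0\}$ and preserves
the map $v$. So \eqref{eq:apex} holds.
\end{proof}

The third rule combines the other two. It spends three variables in order to delete
the middle coefficient of a quadratic polynomial and to rename $y^2$. Put
\[
S(y,w,w',\eta)=wy+w'(y^2-\eta)+(y-1)^4 .
\]

\begin{proposition}\label{prop:transfer}
Let $\alpha,\beta,\gamma,\eta$ be smooth functions of $v$ near $v^*$, with
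$\eta(v^*)=1$. If $v^*$ is an apex of $\alpha+\gamma\eta$, then
$(1,\beta(v^*),\gamma(v^*),v^*)$ is an apex of
\[
f(y,w,w',v)=\alpha+\beta y+\gamma y^2-S(y,w,w',\eta).
\]
\end{proposition}

\begin{proof}
Put $g=\alpha+\gamma\eta$ and $E=g-(y-1)^4$. Then
$f=E+(\beta-w)y+(\gamma-w')(y^2-\eta)$. Define
\[
Q=\frac Ey+\beta+(\gamma-w')\Big(y-\frac\eta y\Big),\qquad
\widetilde Q=\frac{yE_y-E}{y^2+\eta}+\gamma .
\]
Direct differentiation gives
\[
f=y\,(Q-w),\qquad
Q_y=\frac{y^2+\eta}{y^2}\,(\widetilde Q-w'),\qquad
\widetilde Q_y=\frac{2y}{(y^2+\eta)^2}\,\big(g-(y-1)^2\kappa\big),
\]
where $\kappa=6(y^2+\eta)-4y(y-1)+(y-1)^2$. The three prefactors and $\kappa$ are
units at $y=\eta=1$. For each $v$ near $v^*$, the function $g-(y-1)^2\kappa$ has a
non-degenerate critical point at $y=1$, with value $g(v)$. By
Lemma~\ref{lem:crit}, $(1,v^*)$ is an apex of $\widetilde Q_y$. Two applications of
Lemma~\ref{lem:diff} now give an apex of $Q_y$ and then an apex of $f$. Since $E$
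and $E_y$ vanish at $(1,v^*)$, the new coordinates are $w'=\gamma(v^*)$ and
$w=\beta(v^*)$.
\end{proof}

\begin{example}
In the ordered variables $(y,w,w',u,z)$, let
\[
f=(4+uy)^2-S(y,w,w',1)-4-z .
\]
Near $y=1$, the first three silhouettes of $\{f=0\}$ are obtained by adding the
equations $f_y=0$, $f_{yy}=0$ and $f_{yyy}=0$ in turn. The third is the curve
$y=1$, $w=8u$, $w'=u^2$, $z=(4^2-2)+(u^2-2)$. A single squaring has thus applied
the map $c\mapsto c^2-2$ to both coefficients of $4+uy$. The apex is the critical
point $u=0$ of $z$ on this curve.
\end{example}

\section{A cubic polynomial with many apexes}\label{sec:cubic}

Fix integers $s,L\geq1$ and put $m=2^s$. Let $T_0(u)=u$ and $T_l=T_{l-1}^2-2$. Then
$T_l(2\cos\theta)=2\cos(2^l\theta)$. Hence $T_l$ maps $[-2,2]$ to itself, and $T_L$
has $2^L-1$ non-degenerate critical points in this interval.

We use the following $3Ls+m$ variables, in this order:
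\begin{itemize}
\item the triples $(y_{l,i},w_{l,i},w'_{l,i})$ for $1\leq l\leq L$ and
$1\leq i\leq s$, in lexicographic order of $(l,i)$; those with a given $l$ form
\emph{round $l$};
\item the $m-1$ variables $u_\sigma$ for $\sigma\in\{0,1\}^s\setminus\{0\}$;
\item one last variable $z$.
\end{itemize}
We also introduce the constants $u_0=2m$ and $y_{L+1,i}=1$, and we write
$y_l^\sigma=\prod_iy_{l,i}^{\sigma_i}$. The intended state of the computation after
round $l$ is
\[
P_l=\sum_{\sigma\in\{0,1\}^s}T_l(u_\sigma)\,y_{l+1}^\sigma,\qquad 0\leq l\leq L .
\]
Round $l$ itself is the following polynomial map in an argument $t$:
\[
R_l(t)=t^2-\sum_{i=1}^sS_{l,i}-2\prod_{i=1}^s(1+y_{l+1,i}),\qquad
S_{l,i}=S(y_{l,i},w_{l,i},w'_{l,i},y_{l+1,i}).
\]

\begin{proposition}\label{prop:program}
The polynomial $f=(R_L\circ\dots\circ R_1)(P_0)-z$ has at least $(2^L-1)^{m-1}$
apexes.
\end{proposition}

\begin{proof}
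Choose a critical point $u_\sigma^*$ of $T_L$ for each $\sigma\neq0$. It suffices to
find an apex with $u=u^*$. For $0\leq l\leq L$ let
\[
f_l=(R_L\circ\dots\circ R_{l+1})(P_l)-z ,
\]
a function of the variables which come after round $l$. We prove by descending
induction that $f_l$ has an apex at which $u=u^*$, all variables $y_{j,i}$ equal
$1$, and $R_j(P_{j-1})=P_j$ for $l<j\leq L$. The case $l=0$ is what we need.

For $l=L$ we have $f_L=\sum_\sigma T_L(u_\sigma)-z$. Its Hessian in $u$ at $u^*$ is
diagonal and invertible. Its critical value is a constant minus $z$, which has a
simple zero. So Lemma~\ref{lem:crit} applies.

Let $l\geq1$, and let $p$ be the apex of $f_l$. For $j\geq l$ we have
\[
P_j(p)=T_j(2m)+\sum_{\sigma\neq0}T_j(u^*_\sigma)\geq 2m-2(m-1)>0 .
\]
The derivative of $(R_L\circ\dots\circ R_{l+1})(t)$ with respect to $t$ at
$(P_l(p),p)$ is $\prod_{j=l}^{L-1}2P_j(p)$, which is therefore non-zero. By the
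implicit function theorem, near this point,
\begin{equation}\label{eq:unit}
(R_L\circ\dots\circ R_{l+1})(t)-z=\text{unit}\cdot(t-Z),
\end{equation}
where $Z$ is a smooth function of the variables after round $l$, with $Z(p)=P_l(p)$.
In particular $p$ is an apex of $P_l-Z$.

Let $\Lambda_i$ be the operator which sends $\alpha+\beta y_{l,i}+\gamma y_{l,i}^2$
to $\alpha+\gamma y_{l+1,i}$, for $\alpha,\beta,\gamma$ independent of $y_{l,i}$. For
$0\leq i\leq s$ put
\[
g_i=\Lambda_i\cdots\Lambda_1(P_{l-1}^2)-\sum_{j>i}S_{l,j}
-2\prod_{j=1}^s(1+y_{l+1,j})-Z .
\]
The operator $\Lambda_s\cdots\Lambda_1$ sends $y_l^\sigma y_l^{\sigma'}$ to
$y_{l+1}^\sigma$ if $\sigma=\sigma'$, and to $0$ otherwise. Since
$\prod_j(1+y_{l+1,j})=\sum_\sigma y_{l+1}^\sigma$, we get
\[
g_s=\sum_\sigma\big(T_{l-1}(u_\sigma)^2-2\big)y_{l+1}^\sigma-Z=P_l-Z,
\qquad g_0=R_l(P_{l-1})-Z .
\]
Moreover $g_{i-1}+S_{l,i}$ has degree at most two in $y_{l,i}$, its coefficients
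depend only on the variables after $w'_{l,i}$, and its image under $\Lambda_i$ is
$g_i$. We apply Proposition~\ref{prop:transfer} with $\eta=y_{l+1,i}$, for
$i=s,\dots,1$. This extends $p$ to an apex of $g_0$ with all $y_{l,i}=1$. At this
point $g_0=0$, that is, $R_l(P_{l-1})=Z=P_l$. So we may substitute $t=R_l(P_{l-1})$
in \eqref{eq:unit}. This shows that $f_{l-1}$ is a unit times $g_0$, and completes
the induction.
\end{proof}

The polynomial $f$ has large degree, but it is cheap to evaluate if affine
operations are free. Splitting off one variable $y_{1,i}$ at a time computes $P_0$
with $m-1$ multiplications. Each $S_{l,i}$ takes four, so each round takes $5s$.
Since $4ab=(a+b)^2-(a-b)^2$, the polynomial $f$ is computed by affine operations
and $G\leq 2m+10Ls$ squarings.

From now on $k$ is large, and we choose the parameters by
\[
k/36<m=2^s\leq k/18,\qquad L=\lfloor k/(86s)\rfloor,\qquad N_k=(2^L-1)^{m-1}.
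\]
Then $4G+3Ls+m\leq 9m+43Ls\leq k$, and
\begin{equation}\label{eq:Nk}
\log_2N_k\geq(L-1)(m-1)\geq(1-o(1))\,\frac{k^2}{3096\log_2k}.
\end{equation}

\begin{theorem}\label{thm:cubic}
There is a cubic polynomial $F(x_1,\dots,x_k)$ with at least $N_k$ apexes. Its cubic
part is $\sum_{g=1}^G\lambda_gt_g^2$, where the $t_g,\lambda_g$ are $2G$ independent
linear forms, and the $2G$ numbers $\partial(t_g\pm\lambda_g)/\partial x_1$ are
distinct and non-zero.
\end{theorem}

\begin{proof}
Let $x'$ be the list of variables of $f$. Write the program for $f$ as
\[
t_g=\ell_g(x',v_1,\dots,v_{g-1}),\quad v_g=t_g^2\quad(1\leq g\leq G),\qquad
f=\ell(x',v_1,\dots,v_G),
\]
with $\ell_g$ and $\ell$ affine. Now regard $t_g,v_g$ as independent variables, add
multipliers $\mu_g,\lambda_g$, and add variables $\zeta_i$ until there are $k$
variables in all. Put
\[
F=\ell+\sum_{g=1}^G\big(\mu_g(\ell_g-t_g)+\lambda_g(t_g^2-v_g)\big)+\sum_i\zeta_i^2 .
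\]
The Jacobian matrix $C$ of the constraints $\ell_g-t_g$, $t_g^2-v_g$ with respect to
$(t_1,v_1,\dots,t_G,v_G)$ is triangular with diagonal entries $-1$. Hence, for each
$x'$, the function $F$ has exactly one critical point in the new variables, and its
critical value is $f(x')$. The Hessian there is the direct sum of twice an identity
matrix and a matrix
$\left(\begin{smallmatrix}*&C^T\\ C&0\end{smallmatrix}\right)$, so it is invertible.

Select $N_k$ apexes of $f$. For generic linear coordinates $x_1,x_2,\dots$ on the
space of the new variables, the $N_k$ corresponding Hessians have non-zero leading
principal minors, and the numbers $\partial(t_g\pm\lambda_g)/\partial x_1$ are
distinct and non-zero. Indeed, these are finitely many non-empty Zariski open
conditions. List these coordinates first and $x'$ after them. By
Lemma~\ref{lem:crit}, each selected apex of $f$ lifts to an apex of $F$.
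\end{proof}

\begin{corollary}\label{cor:model}
If $\partial h/\partial x_1=F$, then $\varphi=(h,x_2,\dots,x_k)$ has at least $N_k$
Rolle points. One can choose $h$ so that either one of the following holds.
\begin{enumerate}
\item There are linear coordinates $\xi_1,\dots,\xi_k$ such that, with $\xi_0=0$, the
components of $\varphi$ are linear combinations of the powers $(\xi_b-\xi_a)^i$,
where $0\leq a<b\leq k$ and $1\leq i\leq4$.
\item There is a set of at most $5k$ linear forms $\ell$, containing $x_1,\dots,x_k$,
such that the components of $\varphi$ are linear combinations of the powers
$\ell^i$, where $1\leq i\leq4$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Jacobian of $\varphi$ is $F$, so the apexes of $F$ are Rolle points of $\varphi$.
If $\ell$ is a linear form with $\partial\ell/\partial x_1\neq0$, then $\ell^i$ has an
antiderivative in $x_1$ proportional to $\ell^{i+1}$. So it suffices to expand $F$ in
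powers of suitable forms of this kind. For the cubic part we use
\[
6\lambda t^2=(t+\lambda)^3-(t-\lambda)^3-\tfrac14\big((t+\lambda)-(t-\lambda)\big)^3 .
\]

(1) Complete the forms $t_g\pm\lambda_g$ to a basis $\xi_1,\dots,\xi_k$. After adding
multiples of $t_1+\lambda_1$ to the new forms, the numbers
$\partial\xi_a/\partial x_1$, $0\leq a\leq k$, are distinct. The powers
$(\xi_b-\xi_a)^i$ with $0\leq i\leq2$ span all polynomials of degree at most two.
The identity above handles the cubic part.

(2) The cubic part needs $3G\leq k$ forms. The quadratic part is a linear combination
of at most $k$ squares. We rewrite each of them using
$2\ell^2=(\ell+cx_1)^2+(\ell-cx_1)^2-2c^2x_1^2$ with $c$ large, and we write the
linear part $\ell'$ as $(\ell'+cx_1)-cx_1$. Together with $x_1,\dots,x_k$, this uses
at most $4k+1$ forms.
\end{proof}

\section{Fewnomial systems with many Rolle points}\label{sec:few}

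It remains to approximate $\varphi$ by Gale maps. We fix a closed ball $K$ whose
interior contains $N_k$ Rolle points of $\varphi$, and we use the seminorm
$\|\cdot\|$ of Section~\ref{sec:rolle}. For a single basis of relations, a linear
number of monomials is enough.

\begin{theorem}\label{thm:linear}
For $k$ large enough and $d\geq20k$, there are a system \eqref{eq:system} with integer
exponents and a basis of relations whose iterated Jacobians have at least
$2^{k^2/(4000\log_2k)}$ non-degenerate common zeros in $\Delta$.
\end{theorem}

\begin{proof}
Take $\varphi$ as in Corollary~\ref{cor:model}(2). By the Vandermonde determinant, the
span of the functions $\log(1+jt)$, $1\leq j\leq4$, contains a function $t^i+O(t^5)$
for each $1\leq i\leq4$. Substitute $t=\delta\ell$ and divide by $\delta^i$. As
$\delta\to0$, the result tends to $\ell^i$ for $\|\cdot\|$. Hence $\varphi$ is
approximated arbitrarily well by combinations of the logarithms of at most $20k$
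affine functions $1+j\delta\ell$, all positive on $K$. Among them are the functions
$Y_a=1+\delta x_a$, which we take as coordinates. Add further affine functions,
positive on $K$ and with coefficient zero, until there are $d+k$. Then perturb the
matrix of coefficients to a rational matrix $B$ with non-zero maximal minors. We
conclude by Lemma~\ref{lem:inv}, Proposition~\ref{prop:rolle} and \eqref{eq:Nk}.
\end{proof}

To treat all bases at once, we show that $k^3$ linear images of $\varphi$ suffice:
whatever the basis, one of them keeps its Rolle points.

\begin{lemma}\label{lem:flags}
There are matrices $M_1,\dots,M_{k^3}\in\GL_k(\R)$ and $\varepsilon>0$ with the
following property. For every $A\in\GL_k(\R)$ there is an index $\tau$ such that,
whenever $\|\chi-M_\tau\varphi\|<\varepsilon$, the map $A\chi$ has at least $N_k$
Rolle points in $K$.
\end{lemma}

\begin{proof}
Every invertible matrix is an upper triangular matrix times an orthogonal one. By
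Lemma~\ref{lem:inv}(2), we may assume that $A$ is orthogonal.

Let $\gamma(\tau)=(1,\tau,\dots,\tau^{k-1})^T$, and let $V_\tau$ be the invertible
matrix with columns $\gamma^{(k-1)}(\tau),\dots,\gamma'(\tau),\gamma(\tau)$. Up to
sign, the lower right $r\times r$ minor of $AV_\tau$ is the Wronskian of the last $r$
entries of $A\gamma(\tau)$. These entries are linearly independent polynomials, so
the minor is a non-zero polynomial in $\tau$ of degree at most $r(k-1)$. The product
of the $k$ minors has degree less than $k^3$. Hence it is non-zero for some
$\tau\in\{1,\dots,k^3\}$.

This gives an open cover of the orthogonal group, indexed by $\tau$. Shrink it to a
cover by compact sets $\Omega_\tau$. For $A\in\Omega_\tau$, Gaussian elimination gives
$AV_\tau=UH$, where $U$ is upper triangular and $H$ is lower triangular with unit
diagonal. The matrix $H$ depends continuously on $A$, so it stays bounded. Let
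$D=\diag(1,\beta,\dots,\beta^{k-1})$ and $M_\tau=V_\tau D$. Then
\[
A\chi=UD\,(D^{-1}HD)\,M_\tau^{-1}\chi .
\]
The $(i,j)$ entry of $D^{-1}HD$ is $\beta^{j-i}H_{ij}$. So this matrix tends to the
identity as $\beta\to\infty$, uniformly in $A\in\Omega_\tau$. Choose $\beta$ large and
then $\varepsilon$ small. Then $\|\chi-M_\tau\varphi\|<\varepsilon$ implies
$\|(D^{-1}HD)M_\tau^{-1}\chi-\varphi\|<\varepsilon_0$, with $\varepsilon_0$ as in
Lemma~\ref{lem:inv}(3). Since $UD$ is upper triangular, the lemma follows.
\end{proof}

We now place many copies of each map $M_\tau\varphi$ on a grid in logarithmic
coordinates. A grid with $q^k$ points has only $O(q)$ values of each coordinate
difference, so the copies share their logarithms. This produces the factor $d^k$.

\begin{theorem}\label{thm:main}
Let $k$ be large enough and $d\geq10k^5$. There is a system \eqref{eq:system} of $d$
trinomials in $d$ variables, with integer exponents and $d+k+1$ monomials, such that
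for every basis of relations the iterated Jacobians have at least
\[
2^{\,k^2/(4000\log_2k)}\;d^k
\]
non-degenerate common zeros in $\Delta$. The same conclusion holds after any
sufficiently small perturbation of the coefficients and the exponents.
\end{theorem}

\begin{proof}
\emph{Building blocks.} Consider the functions
$g(t)=\sum_{j=1}^5c_j\log(j+e^t)$ with $\sum_jc_j=0$. We have
\[
g'(t)=\frac{e^t\,Q(e^t)}{\prod_{j=1}^5(j+e^t)},\qquad\deg Q\leq3,
\]
and $Q\neq0$ unless all $c_j$ vanish. So all derivatives of $g$ of positive order tend
to $0$ as $t\to\pm\infty$. Also, $g'$ cannot vanish to order four at $0$ unless all
$c_j$ vanish. The admissible vectors $(c_j)$ form a space of dimension four. Hence
there are functions $g_1,\dots,g_4$ of this kind with
$g_i(t)=g_i(0)+t^i+O(t^5)$.

\smallskip

\emph{The map.} Take $\varphi$ as in Corollary~\ref{cor:model}(1), in the coordinates
$\xi$, and take $M_\tau$ and $\varepsilon$ from Lemma~\ref{lem:flags}. Write
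\[
M_\tau\varphi=\sum_{0\leq a<b\leq k}\ \sum_{i=1}^4(\xi_b-\xi_a)^i\,\mathbf v_{\tau,a,b,i},
\qquad \mathbf v_{\tau,a,b,i}\in\R^k .
\]
Put $q=\lfloor d/(10k^5)\rfloor$ and $I_{\tau,a,b}=2q\tau(b-a)+\{-q+1,\dots,q\}$. For
fixed $a<b$, these sets of integers are disjoint as $\tau$ varies. For parameters
$\delta,\rho>0$, define
\[
\Psi(\xi)=\sum_{\tau=1}^{k^3}\ \sum_{a<b}\ \sum_{\nu\in I_{\tau,a,b}}\ \sum_{i=1}^4
\delta^{-i}\,g_i(\xi_b-\xi_a-\rho\nu)\,\mathbf v_{\tau,a,b,i}.
\]
Let $\mathcal N_\tau$ be the set of the $q^k$ vectors $\mathbf n\in\Z^k$ with
$n_a\in2q\tau a+\{1,\dots,q\}$ for all $a$, and put $n_0=0$. For
$\mathbf n\in\mathcal N_\tau$ and $a<b$, the difference $n_b-n_a$ lies in
$I_{\tau,a,b}$, and in no set $I_{\tau',a,b}$ with $\tau'\neq\tau$.

In $\Psi(\rho\mathbf n+\delta\xi)$, the terms with $\nu=n_b-n_a$ therefore add up to
\[
\sum_{a<b}\sum_{i=1}^4\delta^{-i}g_i\big(\delta(\xi_b-\xi_a)\big)\,\mathbf v_{\tau,a,b,i}.
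\]
This sum does not depend on $\rho$, and it tends to $M_\tau\varphi$ for $\|\cdot\|$ as
$\delta\to0$. For fixed $\delta$, every other term tends to $0$ for $\|\cdot\|$ as
$\rho\to\infty$, because its argument tends to $\pm\infty$ uniformly on $K$. We choose
$\delta$ small and then $\rho$ large, so that the balls $\rho\mathbf n+\delta K$ are
pairwise disjoint and
\begin{equation}\label{eq:close}
\|\Psi(\rho\mathbf n+\delta\,\cdot\,)-M_\tau\varphi\|<\varepsilon
\qquad\text{for all $\tau$ and all $\mathbf n\in\mathcal N_\tau$.}
\end{equation}

\smallskip

\emph{The system.} Put $Y_a=e^{\xi_a}$, so that $Y_0=1$. Then
\[
\log\big(j+e^{\xi_b-\xi_a-\rho\nu}\big)=\log\big(jY_a+e^{-\rho\nu}Y_b\big)-\log Y_a .
\]
The terms $\log Y_a$ cancel in each $g_i$, since $\sum_jc_j=0$. So $\Psi$ is a
combination, with vector coefficients, of the logarithms of at most
$5\cdot k^3\cdot\binom{k+1}2\cdot2q\leq10qk^5\leq d$ affine functions. Each of them has
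two terms, with positive coefficients. Complete them to a list $p_1,\dots,p_d$ of
functions of the same shape, and put $p_{d+j}=Y_j$. Then $\Delta$ is the positive
orthant, and $\Psi_j=\sum_ib_{ij}\log p_i$ for a real matrix $B$.

The finitely many strict inequalities \eqref{eq:close} concern compact subsets of
$\Delta$. So they persist under small changes of $B$ and of the $p_i$. We replace $B$
by a nearby rational matrix with non-zero maximal minors. Now $\Psi$ is a Gale map of
a system \eqref{eq:system} of trinomials with integer exponents. Every nearby system
also has a Gale map which satisfies \eqref{eq:close}.

\smallskip

\emph{The count.} Any other basis of relations has a Gale map $A\Psi$ with
$A\in\GL_k(\R)$. Let $\tau$ be the index given by Lemma~\ref{lem:flags}. By
\eqref{eq:close} and Lemma~\ref{lem:inv}(1), the map $A\Psi$ has at least $N_k$ Rolle
points in each of the $q^k$ balls $\rho\mathbf n+\delta K$ with
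$\mathbf n\in\mathcal N_\tau$. They remain Rolle points in the coordinates $Y$. By
Proposition~\ref{prop:rolle}, the iterated Jacobians have at least
\[
q^kN_k\ \geq\ \frac{N_k}{(20k^5)^k}\;d^k
\]
non-degenerate common zeros in $\Delta$. Since $(20k^5)^k=2^{O(k\log k)}$, the theorem
follows from \eqref{eq:Nk}.
\end{proof}

\begin{corollary}
Let $k$ be large enough and $d\geq10k^5$. Suppose that for a dense set of systems
\eqref{eq:system}, and for some basis of relations depending on the system, the
right-hand side of \eqref{eq:KR} is at most $\beta(d,k)$. Then
$\beta(d,k)\geq2^{k^2/(4000\log_2k)}d^k$.
\end{corollary}

\begin{proof}
The dense set meets the open set of systems given by Theorem~\ref{thm:main}, and the
boundary terms are non-negative.
\end{proof}

Our construction produces zeros of the Jacobians, and says nothing about zeros of the
Gale map itself. It therefore leaves the following question open. By the corollary, a
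positive answer cannot come from estimating the right-hand side of \eqref{eq:KR}.

\begin{question}
Is there $\varepsilon>0$ such that $\Xi_{d,k}\leq2^{O(k^{2-\varepsilon})}d^k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaS} D.~J. Bates and F.~Sottile, \emph{Khovanskii--Rolle continuation for real
solutions}, Found. Comput. Math. 11 (2011); arXiv:0908.4579.

\bibitem{Bic} T.~Bickerton, J.~Harrison, O.~Hornakova, D.~Le-Mar, A.~Natarajan and
N.~Potter, \emph{Parameterwise sharpness of Khovanskii's Bezout-type bound for Pfaffian
functions}, arXiv:2606.24373.

\bibitem{B1} F.~Bihan, \emph{Descartes' rule of signs for polynomial systems},
arXiv:2610.06435.

\bibitem{B2} F.~Bihan, \emph{Polynomial systems with $\binom{n+k}{n}$ positive
solutions}, arXiv:2612.02674.

\bibitem{BRS} F.~Bihan, J.~M. Rojas and F.~Sottile, \emph{On the sharpness of fewnomial
bounds and the number of components of fewnomial hypersurfaces}, in Algorithms in
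Algebraic Geometry, IMA Vol. Math. Appl. 146, Springer, 2008.

\bibitem{BSS} F.~Bihan, F.~Santos and P.-J. Spaenlehauer, \emph{A polyhedral method for
sparse systems with many positive solutions}, SIAM J. Appl. Algebra Geom. 2 (2018);
arXiv:1804.05683.

\bibitem{BS} F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual
polynomial systems}, Mosc. Math. J. 7 (2007), 387--407.

\bibitem{BSp} F.~Bihan and P.-J. Spaenlehauer, \emph{Sparse polynomial systems with many
positive solutions from bipartite simplicial complexes}, arXiv:1510.05622.

\bibitem{DH} J.~H. Davenport and J.~Heintz, \emph{Real quantifier elimination is doubly
exponential}, J. Symbolic Comput. 5 (1988), 29--35.

\bibitem{Khov} A.~G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math.
Soc., 1991.

\bibitem{Mor} B.~Morin, \emph{Formes canoniques des singularit\'es d'une application
diff\'erentiable}, C. R. Acad. Sci. Paris 260 (1965).

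\bibitem{WW} M.~Wang and J.~Wang, \emph{Positive roots of fewnomial systems: unified lower
and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382.

\end{thebibliography}

\end{document}
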